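\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\title[Semilinear wave equation with effective damping]{Critical exponent and
sharp lifespan for semilinear wave equations with an effective damping
depending on space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small compactly supported solutions of
\[
u_{tt}-\Delta u+a_0\lr{x}^{-\alpha}(1+t)^{-\beta}u_t=|u|^p,
\qquad (t,x)\in(0,\infty)\times\R^N .
\]
Nishihara, Sobajima and Wakasugi conjectured that the critical exponent is
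$1+\frac{2}{N-\alpha}$ whenever $\alpha<2$, $\beta>-1$ and $\alpha+\beta<1$.
We prove this for all $a_0>0$ and $\alpha<N$, including the endpoint
$\beta=-1$. We also obtain upper and lower bounds of the same order for the
lifespan, for every subcritical power and for the critical one. In the
remaining case $N=1\le\alpha$, blow-up occurs for every $p>1$.
The existence part rests on a decay estimate without loss, obtained from a
Morawetz multiplier and an $L^1$ duality argument. The blow-up part uses test
functions starting from a large time that depends on the size of the data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{dw}
\begin{cases}
u_{tt}-\Delta u+a(x)b(t)u_t=|u|^p,&(t,x)\in(0,\infty)\times\R^N,\\
u(0,x)=\ep u_0(x),\quad u_t(0,x)=\ep u_1(x),&x\in\R^N,
\end{cases}
\end{equation}
for a real-valued $u$, with $N\ge1$ and small $\ep>0$. Throughout, $a$ is
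continuous, $\lr{x}=\sqrt{1+|x|^2}$, and
\begin{equation}\label{damp}
a_1\lr{x}^{-\alpha}\le a(x)\le a_2\lr{x}^{-\alpha},\quad
b(t)=(1+t)^{-\beta},\quad \alpha<2,\quad\alpha+\beta<1,
\end{equation}
with $a_1,a_2>0$. The model case is $a(x)=a_0\lr{x}^{-\alpha}$. The data and
the power satisfy
\begin{gather}
(u_0,u_1)\in H^1(\R^N)\times L^2(\R^N),\qquad
\supp(u_0,u_1)\subset\{|x|\le R_0\},\label{ini}\\
1<p<\infty\quad(N=1,2),\qquad 1<p\le\tfrac{N}{N-2}\quad(N\ge3).\label{p}
\end{gather}
An exponent is called \emph{critical} if, above it, all data \eqref{ini} give
global solutions for small $\ep$, while at and below it some data give blow-up
for all small $\ep$. For $\alpha<N$ we write
\[
p_c=1+\frac{2}{N-\alpha}.
\]
Note that $p_c<\frac N{N-2}$ if $N\ge3$.

For constant damping, Todorova and Yordanov \cite{ToYo} and Zhang \cite{Zh}
showed that the Fujita exponent $1+\frac2N$ is critical. Lin, Nishihara and
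Zhai \cite{LNZ} extended this to $\alpha=0$, $|\beta|<1$. For $\alpha=0$ the
order of the lifespan is also known, including $\beta=-1$; see
\cite{LaZh,FIW,IkIn,ISW}. Ikeda and Wakasugi \cite{IkWa} proved global
existence for all $p>1$ when $\alpha=0$, $\beta<-1$. For $\beta=0$ and
$0\le\alpha<1$, Ikehata, Todorova and Yordanov \cite{ITY} proved that $p_c$ is
critical, and Ikeda and Sobajima \cite{IkSo} estimated the lifespan from above.

Less is known when the damping depends on both variables. Wakasugi \cite{Wa12}
obtained global existence for $p>p_c$ when $\alpha,\beta\ge0$; see also Khader
\cite{Kh} and Remark \ref{rem:main} (iii). The work closest to ours is that of
Nishihara, Sobajima and Wakasugi \cite{NSW}, who treated the model case with
$\alpha<0$. They proved global existence for $p>p_c$ if $|\beta|<1$, or if
$\beta=1$ and $a_0$ is large depending on $p$. They proved blow-up for
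$p\le p_c$, with an upper bound for the lifespan, if $\beta\in\{0,1\}$.
Part (i) of the conjecture in their paper reads as follows.

\medskip\noindent
{\bf Conjecture} (\cite{NSW}). In the model case, $p_c$ is critical for all
$\alpha<2$ and $\beta>-1$ such that $\alpha+\beta<1$.
\medskip

The values $\beta=0,1$ are special because $1/b$ then solves the adjoint
equation $\Phi_{tt}-\Delta\Phi-(ab\Phi)_t=0$. In one dimension, Wakasugi
\cite{Wa13} constructed positive solutions of the adjoint equation, and deduced
blow-up, for small perturbations of the dampings $0$ and $\mu/(1+t)$. We know of
no small data blow-up result for $p\le p_c$ under \eqref{damp} with
$\alpha\ne0$ and $\beta\notin\{0,1\}$, and of no sharp lower bound for the
lifespan with $\alpha\neq0$. Here we prove the conjecture and determine the
order of the lifespan.

We start from the standard local theory; see \cite[Proposition 1.1]{NSW} and
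\cite{IkTa}. Let $u^{\rm lin}$ be the solution of
$u_{tt}-\Delta u+abu_t=0$ with data $(u_0,u_1)$.

\begin{proposition}[Local solutions]\label{prop:loc}
Assume \eqref{damp}--\eqref{p}. Then \eqref{dw} has a unique maximal solution
$u\in C([0,T(\ep));H^1)\cap C^1([0,T(\ep));L^2)$, and
$\supp u(t)\subset\{|x|\le R_0+t\}$. If $T(\ep)<\infty$, then
$\|(u,u_t)(t)\|_{H^1\times L^2}\to\infty$ as $t\to T(\ep)$.
For fixed $\tau>0$ and small $\ep$, we have $T(\ep)>\tau$ and
\begin{equation}\label{close}
\sup_{0\le t\le\tau}
\|(u,u_t)(t)-\ep(u^{\rm lin},u^{\rm lin}_t)(t)\|_{H^1\times L^2}=O(\ep^p).
\end{equation}
\end{proposition}

This follows from the contraction principle, the energy inequality and
$\||u|^p\|_{L^2}\le C\|u\|_{H^1}^p$. Only the continuity and the sign of $ab$
are used.

Our results are expressed through
\[
s(t)=1+\int_0^t\frac{d\tau}{b(\tau)},\qquad \gamma=\frac{N-\alpha}{2-\alpha}.
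\]
For large $t$, $s(t)$ is comparable to $t^{1+\beta}$, $\log t$ or $1$,
according as $\beta>-1$, $\beta=-1$ or $\beta<-1$.

\begin{theorem}[Global existence]\label{thm:g}
Assume \eqref{damp}--\eqref{p}. Suppose that $\beta\ge-1$, $\alpha<N$ and
$p>p_c$, or else that $\beta<-1$. Then $T(\ep)=\infty$ for all small $\ep$, and
\[
\int_{\R^N}(u_t^2+|\nabla u|^2)\,dx\le C\ep^2s(t)^{-\gamma-1},\qquad
\int_{\R^N}au^2\,dx\le C\ep^2s(t)^{-\gamma}.
\]
\end{theorem}

The sign condition for blow-up is stated in terms of the mass
\[
M[u](t)=\int_{\R^N}\Big(a(x)u(t,x)+\frac{u_t(t,x)}{b(t)}\Big)dx .
\]

\begin{proposition}[Asymptotic mass]\label{prop:mass}
Assume \eqref{damp}, \eqref{ini} and $\beta\ge-1$. Then the limit
$\M(u_0,u_1)=\lim_{t\to\infty}M[u^{\rm lin}](t)$ exists and is linear in the
data. Moreover:
\begin{enumerate}
\item[(i)] If $\beta\in\{0,1\}$, then
$\M(u_0,u_1)=\int(u_1+(a-\beta)u_0)\,dx$.
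\item[(ii)] If $0\le\varphi\in C_0^\infty(\{|x|<1\})$ and $\varphi(0)>0$, then
$\M(\varphi(\cdot/R),0)>0$ for all large $R$.
\end{enumerate}
\end{proposition}

Thus $\M>0$ is the hypothesis of \cite{NSW} in the cases treated there, and in
all cases it defines a nonempty half-space of data.

\begin{theorem}[Blow-up and sharp lifespan]\label{thm:b}
Assume \eqref{damp}--\eqref{p}, $\beta\ge-1$ and $\M(u_0,u_1)>0$, and let $\ep$
be small.
\begin{enumerate}
\item[(i)] Let $\alpha<N$ and $1<p\le p_c$. Then $T(\ep)<\infty$. If $a$ is
radial, or if $\alpha p'<N$ where $p'=\frac p{p-1}$, then
\begin{equation}\label{life}
\begin{aligned}
C^{-1}\ep^{-\vartheta}&\le s(T(\ep))\le C\ep^{-\vartheta}&&(1<p<p_c),\\
C^{-1}\ep^{-(p-1)}&\le\log s(T(\ep))\le C\ep^{-(p-1)}&&(p=p_c),
\end{aligned}
\end{equation}
where $\vartheta=\frac{2-\alpha}{2}\big(\frac1{p-1}-\frac{N-\alpha}2\big)^{-1}$
and $C$ is independent of $\ep$. The lower bounds hold for all data
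\eqref{ini} and all $a$ in \eqref{damp}.
\item[(ii)] Let $N=1$ and $\alpha\ge1$. Then $T(\ep)<\infty$ for every $p>1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
{\rm (i)} These results prove the conjecture whenever $\alpha<N$, hence always
if $N\ge2$. If $N=1\le\alpha$, its formula has to be replaced by $\infty$.
In the model case with $\beta>-1$, \eqref{life} says that $T(\ep)$ is
comparable to $\ep^{-\vartheta/(1+\beta)}$ for $p<p_c$, and that $\log T(\ep)$
is comparable to $\ep^{-(p-1)}$ for $p=p_c$. Theorem \ref{thm:g} shows that the
condition $\beta\ge-1$ in Theorem \ref{thm:b} is optimal. It also removes the
largeness of $a_0$ for $\beta=1$ and covers $\beta>1$.

{\rm (ii)} The condition $\alpha p'<N$ is automatic if $\alpha\le0$ or $p=p_c$.
We do not determine the order of $T(\ep)$ in Theorem \ref{thm:b} (ii). Nor do
we treat parts (ii) and (iii) of the conjecture in \cite{NSW}, which concern
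$\alpha+\beta\ge1$; see \cite{AMW} for recent progress in that range.

{\rm (iii)} In \cite{NSW}, the result of \cite{Kh} is quoted with the threshold
$1+\frac{4(1+\beta)}{2(N-\alpha)(1+\beta)-\beta(2-\alpha)}$. This exceeds $p_c$
for $\beta>0$ and lies below $p_c$ for $\beta<0$. In the latter case the quoted
statement is incompatible with Theorem \ref{thm:b}, and with the conjecture.
We have not checked the quotation against the original.
\end{remark}

Let us describe the method and the plan of the paper. The energy estimates of
\cite{ITY,Wa12,NSW} lose a small power of $t$, so they cannot follow the mass
up to $p=p_c$. In Section 2 we avoid this loss. We prove an energy inequality
with a polynomial weight (compare \cite{SoWa}), allowing a local $L^2$ term with
a large constant on the right. For $\alpha<0$ and $\beta\ge1$ the damping is
too weak near the origin, and there we use a multiplier of Morawetz type
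\cite{Mo}. The local term is then reduced to an $L^1$ norm, as in Nash's
argument \cite{Na}, and this norm is estimated by duality with the parabolic
equation.

In Section 3 we use the test function method of \cite{Zh,IkSo,NSW}, but we do
not solve the adjoint equation. We follow the mass up to a time $t_1$ which is
a negative power of $\ep$. After that time, finite propagation speed makes the
defect of $1/b$ in the adjoint equation contribute only $o(\ep)$. For
$\alpha p'\ge N$ the usual cut-off functions do not give the sharp bound, and
we correct them by an analogue of the heat polynomials of \cite{RoWi}.
Appendix A contains an interpolation inequality, and Appendix B proves
Proposition \ref{prop:mass} (ii).

We write $B_r=\{|x|<r\}$, $\alpha_+=\max\{\alpha,0\}$ and
$\|\cdot\|_q=\|\cdot\|_{L^q}$. Spatial integrals are over $\R^N$ unless
indicated.

\section{Global existence and lower estimates of the lifespan}

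\subsection{The parabolic scale and the weight function}
Put
\[
\rho(t)=s(t)^{1/(2-\alpha)},\qquad y=\frac x{\rho(t)},\qquad
\omega=2-(p-1)(N-\alpha).
\]
For $\alpha<N$, the inequality $p\le p_c$ is equivalent to $\omega\ge0$.
By \eqref{damp} there is $\delta>0$ such that, for $t\ge1$,
\begin{equation}\label{time}
t\le Cs\,b,\qquad 1\le\rho\le Ct^{1-\delta},\qquad
|(1/b)^{(j)}|\le\frac C{t^jb}\quad(j=1,2).
\end{equation}
The rescaled coefficient $a_\rho(y)=\rho^\alpha a(\rho y)$ is comparable to
$(\rho^{-2}+|y|^2)^{-\alpha/2}$. Hence, uniformly in $\rho\ge1$,
\begin{equation}\label{arho}
\begin{gathered}
C_r^{-1}\lr y^{-\alpha}\le a_\rho\le C_r\lr y^{-\alpha}\quad(|y|\ge r>0),\\
a_\rho\le C|y|^{-\alpha_+}\quad(|y|\le1),\qquad
a_\rho^{-1}\le C(|y|^\alpha+\lr y^\alpha).
\end{gathered}
\end{equation}
Fix an integer
$m\ge\max\{N+2+|\alpha|,\ \frac{p+1}{p-1},\ (2-\alpha)(|\gamma|+3)\}$ and set
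\[
W(t,x)=1+|y|^{2m}.
\]
Since $s/(\rho^2a)=1/a_\rho$, a direct computation and \eqref{arho} give
\begin{equation}\label{W}
sbW_t=-\frac{2m}{2-\alpha}(W-1),\quad s|\nabla W|^2\le CaW^2,\quad
s|\Delta W|\le C\lr y^{\alpha-2}aW .
\end{equation}

We consider, slightly more generally, solutions
$u\in C([t_0,T];H^1)\cap C^1([t_0,T];L^2)$ of
\begin{equation}\label{gen}
u_{tt}-\Delta u+abu_t=f(u),\qquad \supp u(t)\subset\{|x|\le2t\}.
\end{equation}
Here $f$ is continuous, $|f(u)|\le\lambda|u|^p$ with $\lambda\in\{0,1\}$, and
$f(u)\in C([t_0,T];L^2)$. We only need $p\le\frac{N+2}{N-2}$ if $N\ge3$.
Let $F(u)=\int_0^uf$ and
\begin{gather*}
G=\int W(u_t^2+|\nabla u|^2)\,dx,\qquad U=\int Wau^2\,dx,\qquad
P=\lambda\int W|u|^{p+1}dx,\\
D=G+\frac Us,\qquad Z=(s^{\gamma+1}D)^{1/2},\qquad
I(t)=1+\int_1^{\rho(t)}r^{\omega-1}dr .
\end{gather*}
The aim of this section is the following a priori estimate.

\begin{proposition}\label{prop:ap}
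There are $t_*\ge1$ and $C>0$, depending only on $N,\alpha,\beta,a_1,a_2,p$,
with the following property. If $t_*\le t_0\le T$ and $u$ solves \eqref{gen},
then $Z_*=\sup_{[t_0,T]}Z$ satisfies
\[
Z_*\le C\big(Z(t_0)+\|au(t_0)\|_1\big)
+C\lambda\big(I(T)Z_*^p+I(T)^{1/2}Z_*^{(p+1)/2}\big).
\]
\end{proposition}

We first list the quantities controlled by $Z$.

\begin{lemma}\label{lem:norm}
For $t\ge1$ we have
\begin{gather}
\int W\lr y^{-\alpha}u^2\,dx\le C\rho^2D,\label{n1}\\
\frac{\|u_t\|_1}{b}\le Ct^{-\delta}Z,\qquad
\frac{\|u\|_1}{tb}\le Ct^{-2\delta}Z,\label{n2}\\
s\|u\|_p^p\le C\rho^\omega Z^p,\qquad
s^{\gamma+1}\int W|u|^{p+1}dx\le C\rho^\omega Z^{p+1}.\label{n3}
\end{gather}
If $\alpha<N$, then also $\|au\|_1\le CZ$.
\end{lemma}

\begin{proof}
Let $v(y)=\rho^{N-\alpha}u(t,\rho y)$. Since
$s^{\gamma+1}=\rho^{N+2-2\alpha}$, we have
$\int W(|\nabla v|^2+a_\rho v^2)\,dy\le Z^2$. By \eqref{arho} and the
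Poincar\'e inequality
\[
\int_{B_1}v^2\le C\int_{B_2}|\nabla v|^2+C\int_{B_2\setminus B_1}v^2,
\]
we get $\int W\lr y^{-\alpha}v^2dy\le CZ^2$, which is \eqref{n1}.
As $\alpha<2$, the function $V=\lr y^{m-1}v$ satisfies $\|V\|_{H^1}\le CZ$, and
so $\|V\|_{p+1}\le CZ$. The choice of $m$ gives $W|v|^{p+1}\le C|V|^{p+1}$ and,
by H\"older's inequality, $\|v\|_1+\|v\|_p\le C\|V\|_{p+1}$.
Scaling back yields \eqref{n3} and $\|u\|_1\le C\rho^2s^{-1}Z$.
Also $\|u_t\|_1\le C\rho^{N/2}G^{1/2}\le C\rho s^{-1}Z$. Now \eqref{n2} follows
from \eqref{time}. Finally,
$\|au\|_1=\int a_\rho|v|\,dy\le Z(\int a_\rho W^{-1}dy)^{1/2}$, and the last
integral is uniformly bounded if $\alpha<N$.
\end{proof}

\subsection{Weighted energy estimates}
Put $d=\frac1{2N-1}$.

\begin{lemma}\label{lem:en}
There are $K,t_*,C\ge1$ such that, for each solution of \eqref{gen} with
$t_0\ge t_*$, there is a function $E\in C^1([t_0,T])$ satisfying
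\begin{gather}
C^{-1}sD-CsP\le E\le CsD+CsP,\label{Eeq}\\
bE'+\frac{\gamma+1}sE+\frac d4D\le\frac Cs\int_{|x|\le K\rho}au^2\,dx+CP.
\label{Ein}
\end{gather}
\end{lemma}

\begin{proof}
The three identities below follow by integration by parts, after mollifying
in $x$. This is legitimate because $u_{tt}-\Delta u\in C([t_0,T];L^2)$ and $u$
has compact support. We write $o(1)$ for a quantity that tends to $0$ as
$t\to\infty$, uniformly in $u$.

\emph{Step 1: the multiplier $sWu_t$.} Let $e=\frac12(u_t^2+|\nabla u|^2)$ and
$E_1=s\int W(e-F(u))\,dx$. Then
\[
bE_1'=-sb^2\int Wau_t^2+b\int\partial_t(sW)(e-F(u))
-sb\int u_t\nabla W\cdot\nabla u .
\]
By \eqref{W}, we have $|b\,\partial_t(sW)|\le CW$ and
$sb|u_t\nabla W\cdot\nabla u|\le\frac12sb^2Wau_t^2+CW|\nabla u|^2$. Therefore
\begin{equation}\label{e1}
bE_1'\le-\frac12sb^2\int Wau_t^2+C_*G+CP
\end{equation}
with a constant $C_*$.

\emph{Step 2: the multiplier $Wu/b$.} Let
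$E_2=\int W(uu_t/b+au^2/2)\,dx$. Then
\[
bE_2'=\int W(u_t^2-|\nabla u|^2)+\frac12\int(\Delta W+abW_t)u^2
+b\int\partial_t(W/b)uu_t+\int Wuf(u).
\]
On the support of $u$ we have $\lr y\le Ct/\rho$. Hence \eqref{n1} gives
\begin{equation}\label{cross}
\frac1t\int W|uu_t|\le C(\rho/t)^{1-\alpha_+/2}D=o(1)D .
\end{equation}
Moreover $|b\,\partial_t(W/b)|\le CW/t$. Since $\alpha<2$, \eqref{W} provides
$K\ge1$ such that
\begin{equation}\label{e2}
bE_2'\le\int W(u_t^2-|\nabla u|^2)-\frac{m}{2(2-\alpha)}\frac Us
+\frac Cs\int_{|y|\le K}au^2+o(1)D+CP.
\end{equation}

\emph{Step 3: the Morawetz multiplier.} Fix $r_0\in(0,1)$ and a smooth function
$0\le g\le1$ with $g=1$ on $[0,r_0]$, $g=0$ on $[1,\infty)$ and
$|rg'(r)|\le\frac1{24}$. A slowly varying function of $\log r$ will do.
For $0<\theta\le(d/8)^{1/2}$ put
\[
X=g(|y|/\theta)\,x,\qquad E_3=\frac1b\int u_t\,X\cdot\nabla u\,dx .
\]
Then
\[
bE_3'=-\int\mathcal Q-b\int au_tX\cdot\nabla u
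+b\int u_t\,\partial_t(X/b)\cdot\nabla u-\int F(u)\diver X,
\]
where, with $g$ and $rg'$ evaluated at $r=|y|/\theta$,
\begin{align*}
\mathcal Q&=\frac{\diver X}2(u_t^2-|\nabla u|^2)
+\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju\\
&=\frac{Ng+rg'}2(u_t^2-|\nabla u|^2)+g|\nabla u|^2
+rg'\Big(\frac x{|x|}\cdot\nabla u\Big)^2 .
\end{align*}
As $2dN=1+d$ and $2d(N-2)=1-3d$, we have
\[
4d\,\mathcal Q\ge(1+d)g\,u_t^2-(1-3d)g|\nabla u|^2
-\tfrac d4(u_t^2+|\nabla u|^2)\mathbf 1_{\{|y|\ge r_0\theta\}}.
\]
Now $(1-3d)g\le1-d$ and $W\ge1$ everywhere, while $g=1$ and $W\le1+d/8$ for
$|y|\le r_0\theta$. It follows that
\begin{equation}\label{Q}
W(|\nabla u|^2-u_t^2)+4d\,\mathcal Q\ge
\frac{3d}4W(u_t^2+|\nabla u|^2)-2Wu_t^2\,\mathbf 1_{\{|y|\ge r_0\theta\}}.
\end{equation}
By \eqref{arho}, $a|X|^2\le C\theta^{2-\alpha_+}s$. Thus, with $C_{**}$
independent of $\theta$,
\begin{equation}\label{dampX}
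4d\,b\int a|u_tX\cdot\nabla u|\le\frac d8G
+C_{**}\theta^{2-\alpha_+}sb^2\int Wau_t^2 .
\end{equation}
Finally, $|b\,\partial_t(X/b)|\le C\rho/t=o(1)$ and $|\diver X|\le C$.

\emph{Step 4: choice of the constants.} Let $\Lambda=|\gamma|+1$. Choose
$\nu>0$ with $\nu C_*\le d/8$ and $\nu\Lambda\le d/4$. Then choose $\theta$ so
that $C_{**}\theta^{2-\alpha_+}\le\nu/4$. Set
\[
E=\nu E_1+E_2+4dE_3 .
\]
On $\{r_0\theta\rho\le|x|\le2t\}$, \eqref{time} and \eqref{arho} give
\[
sb^2a=(sb/\rho)^2a_\rho\ge C^{-1}(t/\rho)^{2-\alpha_+}\longrightarrow\infty .
\]
So $\frac\nu4sb^2a\ge2$ on this set for large $t$, and the last term of
\eqref{Q} is absorbed by the dissipation in \eqref{e1}. Combining \eqref{e1},
\eqref{e2}, \eqref{Q} and \eqref{dampX}, we obtain
\[
bE'\le-\frac d2G-\frac{m}{2(2-\alpha)}\frac Us
+\frac Cs\int_{|y|\le K}au^2+o(1)D+CP.
\]
By \eqref{cross}, $t/b\le Cs$ and $|E_3|\le\rho G/b$, we also have
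\[
\Big|E-\frac\nu2sG-\frac12U\Big|\le o(1)sD+CsP .
\]
This gives \eqref{Eeq} for large $t$, as well as
\[
\frac{\gamma+1}sE\le\frac d8G+\frac\Lambda2\frac Us+o(1)D+CP .
\]
Since $\frac m{2(2-\alpha)}\ge\frac\Lambda2+1$, \eqref{Ein} follows for large
$t$.
\end{proof}

\subsection{An $L^1$ estimate by duality}
Let $\Omega=B_{2T+1}$. For $\phi\in C^1([t_0,T];L^2(\Omega))\cap
C([t_0,T];H^2(\Omega))$, equation \eqref{gen} gives
\begin{equation}\label{dual}
\frac d{dt}\int\Big(au+\frac{u_t}b\Big)\phi
=\frac1b\int f(u)\phi+\frac1b\int u\,(ab\phi_t+\Delta\phi)
+\int u_t\,\partial_t(\phi/b).
\end{equation}
Let $A=-a^{-1}\Delta$ with domain $H^2(\Omega)\cap H_0^1(\Omega)$. This is a
nonnegative self-adjoint operator in $L^2(\Omega,a\,dx)$, with quadratic form
$\|\nabla w\|_2^2$. By the maximum principle, $e^{-\sigma A}$ and
$(1+\sigma A)^{-1}$ are contractions on $L^\infty(\Omega)$ for $\sigma\ge0$.
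For $\kappa\in(0,1)$ define
\[
\Gamma(t)=\int_\Omega a\,\big|(1+\kappa s(t)A)^{-1}u(t)\big|\,dx .
\]

\begin{lemma}\label{lem:dual}
For $1\le t_0\le\tau\le T$ we have
\begin{gather}
\int_{|x|\le K\rho}au^2\le4\kappa s\|\nabla u\|_2^2
+C_\kappa s^{-\gamma}\Gamma^2\quad\text{at time }\tau,\label{loc}\\
\Gamma(\tau)\le\|au(t_0)\|_1+\int_{t_0}^\tau\frac{\|f(u)\|_1}b\,dt
+C_\kappa t_0^{-\delta}Z_*,\label{Gam}
\end{gather}
where $C_\kappa$ does not depend on $u$, $t_0$, $\tau$ or $T$.
\end{lemma}

\begin{proof}
Let $w=(1+\kappa s(\tau)A)^{-1}u(\tau)$, extended by zero. By the spectral
theorem,
\[
\int a(u-w)^2\le\kappa s\|\nabla u\|_2^2,\qquad
\|\nabla w\|_2\le\|\nabla u\|_2 .
\]
Lemma \ref{lem:A}, applied to $w(\rho\,\cdot)$, gives
$\int_{|x|\le K\rho}aw^2\le\kappa s\|\nabla w\|_2^2
+C_\kappa s^{-\gamma}\Gamma^2$. This proves \eqref{loc}.

For $t_0\le t\le\tau$ put
\[
\phi(t)=e^{-(s(\tau)-s(t))A}(1+\kappa s(\tau)A)^{-1}\operatorname{sgn}w .
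\]
Then $ab\phi_t+\Delta\phi=0$, $|\phi|\le1$ and
$\int au(\tau)\phi(\tau)\,dx=\Gamma(\tau)$. The identity
$\sigma A(1+\sigma A)^{-1}=1-(1+\sigma A)^{-1}$ shows that
\[
|\phi_t|=\frac{|A\phi|}{b}\le\frac2{\kappa s(\tau)b(t)}\le\frac{C_\kappa}t .
\]
Hence $|\partial_t(\phi/b)|\le C_\kappa/(tb)$. Integrate \eqref{dual} over
$[t_0,\tau]$ and estimate the three terms containing $u_t$ by \eqref{n2}.
This gives \eqref{Gam}.
\end{proof}

\subsection{Nonlinear estimates and proof of Proposition \ref{prop:ap}}
Insert \eqref{loc} into \eqref{Ein}, and fix $\kappa$ so small that the
gradient term is absorbed by $\frac d4D$. Since $s'=1/b$, we get
\[
\frac d{dt}(s^{\gamma+1}E)\le Cs'\,(\Gamma^2+s^{\gamma+1}P).
\]
Integrate over $[t_0,t]$, divide by $s(t)$ and use \eqref{Eeq}. The result is
\[
Z_*^2\le CZ(t_0)^2+C\sup_{[t_0,T]}\Gamma^2+C\sup_{[t_0,T]}s^{\gamma+1}P .
\]
We have $\rho(t)^\omega\le CI(T)$ for $t\le T$. So \eqref{n3} yields
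\begin{gather*}
s^{\gamma+1}P\le C\lambda I(T)Z_*^{p+1},\\
\int_{t_0}^T\frac{\|f(u)\|_1}b\,dt
\le C\lambda Z_*^p\int_{t_0}^T\rho^\omega\frac{s'}s\,dt\le C\lambda I(T)Z_*^p .
\end{gather*}
Now use \eqref{Gam}. The constants do not change when $t_*$ is increased, so we
may take $t_*$ large enough to absorb the term $Ct_0^{-\delta}Z_*$. This proves
Proposition \ref{prop:ap}.\qed

\medskip
We return to \eqref{dw}, and fix $t_0=\max\{t_*,R_0\}$, so that \eqref{gen}
holds for $t\ge t_0$.

\begin{lemma}\label{lem:boot}
There are $c_1,C_1>0$ such that, for small $\ep$ and $T\ge t_0$,
\[
\ep^{p-1}I(T)\le c_1\quad\Longrightarrow\quad
T<T(\ep)\ \text{ and }\ \sup_{[t_0,T]}Z\le C_1\ep .
\]
\end{lemma}

\begin{proof}
By \eqref{close}, $Z(t_0)$ and the first term in Proposition \ref{prop:ap} are
at most $C_1\ep/3$ for a suitable $C_1$. Suppose that $Z\le C_1\ep$ on some
interval $[t_0,T']$ with $T'\le T$ and $T'<T(\ep)$. If $c_1$ is small, then
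Proposition \ref{prop:ap} improves this bound to $2C_1\ep/3$. By continuity the
bound persists. On bounded time intervals $Z$ controls the $H^1\times L^2$
norm, so Proposition \ref{prop:loc} gives $T<T(\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g} and of the lower bounds in
\eqref{life}]
If $\omega<0$ or $\beta<-1$, then $I$ is bounded. Lemma \ref{lem:boot} then
gives $T(\ep)=\infty$ and $Z\le C_1\ep$ on $[t_0,\infty)$. Together with
\eqref{close}, this proves Theorem \ref{thm:g}.
If $\omega>0$, then $I\le C\rho^\omega$, and hence
$\rho(T(\ep))\ge C^{-1}\ep^{-(p-1)/\omega}$. This is the required bound, since
$\vartheta=(2-\alpha)(p-1)/\omega$. If $\omega=0$, then $I=1+\log\rho$, and
hence $\log\rho(T(\ep))\ge C^{-1}\ep^{-(p-1)}$.
\end{proof}

\begin{remark}
If $N\ge3$ and $\frac N{N-2}<p\le\frac{N+2}{N-2}$, we still obtain a global
distributional solution with the decay of Theorem \ref{thm:g}. Indeed, replace
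$|u|^p$ by the Lipschitz function $\min\{|u|^p,k|u|\}$. The energy identity,
the Sobolev inequality and continuity bound the solutions by $C\ep$ in
$H^1\times L^2$ on $[0,t_0]$, uniformly in $k$. Lemma \ref{lem:boot} then holds
uniformly in $k$, and a subsequence converges in $L^p_{\rm loc}$ by Rellich's
theorem. We do not claim uniqueness in this range.
\end{remark}

\section{Blow-up and upper estimates of the lifespan}

From now on $\beta\ge-1$, so that $\rho(t)\to\infty$.

\subsection{The mass at an intermediate time}
Taking $\phi=1$ in \eqref{dual} and using \eqref{n2}, we find
\begin{equation}\label{Mder}
\frac d{dt}M[u]=\frac1b\int f(u)+(1/b)'\int u_t,\qquad
\Big|(1/b)'\int u_t\Big|\le Ct^{-1-\delta}Z .
\end{equation}
For $u^{\rm lin}$, Proposition \ref{prop:ap} with $\lambda=0$ shows that $Z$ is
bounded. Hence the limit $\M$ exists. If $\beta=0$, then $M[u^{\rm lin}]$ is
constant. If $\beta=1$, then $M[u^{\rm lin}]-\int u^{\rm lin}$ is constant, and
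$\int u^{\rm lin}\to0$ by \eqref{n2}. This proves Proposition \ref{prop:mass},
except for (ii), which is proved in Appendix B.

Assume now the hypotheses of Theorem \ref{thm:b}. In both cases of that
theorem, $\omega\ge0$. The effectiveness of the damping gives the key
inequality
\[
\zeta:=2p'-N-\beta-1=\frac\omega{p-1}+(1-\alpha-\beta)>\frac\omega{p-1}.
\]
Fix $\zeta_1\in(\frac\omega{p-1},\zeta)$, and put $t_1=\ep^{-1/\zeta_1}$ and
$s_1=s(t_1)$. As $\ep\to0$, we have $\rho(t_1)\le t_1$ and
\begin{equation}\label{t1}
t_1^{-\zeta}=o(\ep),\qquad \ep^{p-1}t_1^\omega\to0,\qquad
\ep^{p-1}I(t_1)\to0 .
\end{equation}

\begin{lemma}\label{lem:t1}
For small $\ep$ we have $t_1<T(\ep)$, $Z(t_1)\le C_1\ep$ and
$M[u](t_1)\ge\frac12\M\ep$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:boot} and \eqref{t1}, $t_1<T(\ep)$ and $Z\le C_1\ep$ on
$[t_0,t_1]$. For fixed $\tau\ge t_0$ and small $\ep$, \eqref{Mder} and
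\eqref{close} give
\[
M[u](t_1)\ge M[u](\tau)-C\ep\tau^{-\delta}
=\ep\big(M[u^{\rm lin}](\tau)-C\tau^{-\delta}\big)+O(\ep^p),
\]
with $C$ independent of $\tau$. Choose $\tau$ so that the bracket is at least
$\frac34\M$, and then take $\ep$ small.
\end{proof}

\subsection{The test function inequality}
We use $\sigma=s(t)$ as the time variable. The symbol $\iint$ denotes
integration over $\sigma\ge s_1$ with respect to
$dx\,d\sigma=b^{-1}dx\,dt$.

\begin{lemma}\label{lem:test}
Let $s_1<S<s(T(\ep))$. Let $\psi(\sigma,x)\ge0$ be a $C^2$ function which
vanishes for $\sigma\ge S$ and satisfies
\begin{equation}\label{adm}
|\partial_\sigma^j\psi|\le C_2S^{-j}\psi^{1/p}\qquad(j=0,1,2).
\end{equation}
Then
\[
\int\Big(au+\frac{u_t}b\Big)(t_1,x)\,\psi(s_1,x)\,dx+\frac12\iint|u|^p\psi
\le\iint|u|\,|a\psi_\sigma+\Delta\psi|+o(\ep),
\]
where $o(\ep)$ is uniform in $S$ and $\psi$ for fixed $C_2$.
\end{lemma}

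\begin{proof}
Put $\Psi(t,x)=\psi(s(t),x)$. If $s(t)\le S$, then $1/(Sb)\le C/t$. Hence
\[
|\partial_t^j(\Psi/b)|\le\frac{C\Psi^{1/p}}{t^jb}\qquad(j=1,2).
\]
Integrate \eqref{dual} with $\phi=\Psi$ over $t\ge t_1$, and integrate its last
term by parts in $t$. Since $ab\Psi_t=a\psi_\sigma$, we obtain
\begin{multline*}
\int\Big(au+\frac{u_t}b\Big)\Psi\,dx\Big|_{t=t_1}+\iint|u|^p\psi
=-\iint u\,(a\psi_\sigma+\Delta\psi)\\
+\int u\,\partial_t(\Psi/b)\,dx\Big|_{t=t_1}
+\iint u\,b\,\partial_t^2(\Psi/b).
\end{multline*}
The boundary term on the right is $O(t_1^{-2\delta}\ep)$ by \eqref{n2} and
Lemma \ref{lem:t1}. For the last term we use Young's inequality and
$\supp u(t)\subset\{|x|\le2t\}$:
\[
C\iint|u|\,t^{-2}\psi^{1/p}
\le\frac12\iint|u|^p\psi+C\int_{t_1}^\infty t^{N+\beta-2p'}dt
\le\frac12\iint|u|^p\psi+Ct_1^{-\zeta}.
\]
The assertion now follows from \eqref{t1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:b}}
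Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\frac12]$ and
$\chi=0$ on $[1,\infty)$. Fix also $L\ge4$ with $L^{2-\alpha}\ge2$, and an
integer $q\ge2p'$. For $Lt_1\le R<\rho(T(\ep))$ put
\[
S=R^{2-\alpha},\qquad \psi_R=\big[\chi(\sigma/S)\chi(|x|/R)\big]^q,\qquad
Q_R=[s_1,R^{2-\alpha}]\times B_R .
\]
Then \eqref{adm} holds. Moreover, $\psi_R=1$ on $Q_{R/L}$,
$\psi_R(s_1,\cdot)=1$ on $B_{2t_1}$, and
\[
|a\partial_\sigma\psi_R+\Delta\psi_R|
\le C\Big(\frac aS+\frac1{R^2}\Big)\psi_R^{1/p}\,
\mathbf 1_{Q_R\setminus Q_{R/L}} .
\]
Lemmas \ref{lem:t1} and \ref{lem:test} and H\"older's inequality give
\begin{equation}\label{main}
\frac\M4\ep+\frac12\iint|u|^p\psi_R
\le C\,\Theta(R)^{1/p'}
\Big(\iint_{Q_R\setminus Q_{R/L}}|u|^p\psi_R\Big)^{1/p},
\end{equation}
where $\Theta(R)=S\int_{B_R}(a/S+R^{-2})^{p'}dx$. Since
$SR^{N-2p'}=R^{-\omega/(p-1)}$, we have
\[
\Theta(R)\le
\begin{cases}
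CR^{-\omega/(p-1)}&(\alpha p'<N),\\
CR^{-\omega/(p-1)}+CR^{-(2-\alpha)/(p-1)}\log R&(\alpha p'\ge N).
\end{cases}
\]

\emph{The case $\omega>0$.} By Young's inequality, \eqref{main} implies
$\ep\le C\Theta(R)$. As $\Theta(R)\to0$ for $R\to\infty$, we conclude that
$T(\ep)<\infty$. This proves (ii), and the blow-up for $p<p_c$ in (i).
Suppose that $\alpha p'<N$, and take $R=C_3\ep^{-(p-1)/\omega}$. By \eqref{t1},
$R\ge Lt_1$ for small $\ep$. The inequality $\ep\le C\Theta(R)$ fails if $C_3$
is large. Hence $\rho(T(\ep))\le R$, which is the upper bound in \eqref{life}.

\emph{The case $\omega=0$.} Here
$N-\alpha p'=\frac12(2-\alpha)(N-\alpha)>0$, so $\Theta$ is bounded. We use a
discrete form of the argument of Ikeda and Sobajima \cite{IkSo}. Put
\[
R_j=L^jt_1,\qquad Y_j=\frac\M4\ep+\frac12\iint_{Q_{R_j}}|u|^p .
\]
Let $j\ge1$ and $R_j<\rho(T(\ep))$. Then \eqref{main} with $R=R_j$ gives
$Y_{j-1}\le C$, by Young's inequality, and also
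$Y_{j-1}^p\le C(Y_j-Y_{j-1})$. Therefore, with constants $c,c'>0$,
\[
Y_j^{1-p}\le Y_{j-1}^{1-p}\big(1+cY_{j-1}^{p-1}\big)^{1-p}
\le Y_{j-1}^{1-p}-c' .
\]
Summing, we get $c'j\le Y_0^{1-p}\le C\ep^{-(p-1)}$. Thus $T(\ep)<\infty$ and
\[
\log\rho(T(\ep))\le\log t_1+C\ep^{-(p-1)}\le C\ep^{-(p-1)} .
\]

\emph{The sharp bound for radial $a$ and $\alpha p'\ge N$.} In this last case of
(i) we have $0<\alpha<\min\{2,N\}$ and $\omega>0$. We modify the test function
so as to cancel the term $a\psi_\sigma$ near the origin. Define radial
functions by $h_0=1$ and
\[
h_k(r)=\int_0^r\tau^{1-N}\int_0^\tau\xi^{N-1}a(\xi)h_{k-1}(\xi)\,d\xi\,d\tau .
\]
They are of class $C^2$ on $\R^N$, and $\Delta h_k=ah_{k-1}$. Since
$\alpha<\min\{2,N\}$, induction gives
\begin{equation}\label{hk}
0\le h_k\le C_k\lr x^{k(2-\alpha)},\qquad
|\nabla h_k|\le C_k\lr x^{k(2-\alpha)-1}.
\end{equation}
Fix integers $n\ge\alpha/(2-\alpha)$ and $q\ge(n+2)p'$. Let
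$R=C_3\ep^{-(p-1)/\omega}$ and $S=R^{2-\alpha}$, and suppose that
$R<\rho(T(\ep))$. Put $\ell(\sigma)=(1-\sigma/S)_+$, $\eta=\ell^q$, and
\[
H(\sigma,x)=\sum_{k=0}^n(-1)^k\eta^{(k)}(\sigma)h_k(x),\qquad
\psi=\chi(|x|/R)^qH .
\]
Every term of $H$ is nonnegative, so $\psi\ge(\chi\ell)^q$. As
$q/p\le q-n-2$, we have $\chi^{q-2}\ell^{q-n-2}\le\psi^{1/p}$.
Together with \eqref{hk}, this proves \eqref{adm} with $C_2$ independent of
$R$. The sum defining $aH_\sigma+\Delta H$ telescopes:
\[
aH_\sigma+\Delta H=(-1)^n\eta^{(n+1)}ah_n .
\]
On $B_R$ the right side is at most
\[
CS^{-n-1}\ell^{q-n-1}\lr x^{n(2-\alpha)-\alpha}\le CR^{-2}\ell^{q-n-1}
\]
in absolute value, by the choice of $n$. On $R/2\le|x|\le R$ we have
$H+R|\nabla H|\le C\ell^{q-n}$. Hence
\[
|a\psi_\sigma+\Delta\psi|\le CR^{-2}\psi^{1/p}.
\]
By \eqref{t1}, $t_1/R\to0$. So on $B_{2t_1}$ we have
$|\psi(s_1,x)-1|\le C(t_1/R)^{2-\alpha}=o(1)$. Lemma \ref{lem:norm} gives
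$\|au\|_1+\|u_t\|_1/b\le C\ep$ at $t=t_1$. Thus the first term in Lemma
\ref{lem:test} equals $M[u](t_1)+o(\ep)$. That lemma and Young's inequality
now yield, for small $\ep$,
\[
\frac\M4\ep\le CSR^{N-2p'}=CC_3^{-\omega/(p-1)}\ep ,
\]
with $C$ independent of $C_3$. This is false for large $C_3$. Therefore
$\rho(T(\ep))\le C_3\ep^{-(p-1)/\omega}$, and the proof of Theorem \ref{thm:b}
is complete.\qed

\appendix
\section{A uniform interpolation inequality}

\begin{lemma}\label{lem:A}
For $K\ge1$ and $\kappa>0$ there is $C>0$ such that, for all $\rho\ge1$ and
$v\in H^1(B_K)$,
\[
\int_{B_K}a_\rho v^2\le\kappa\int_{B_K}|\nabla v|^2
+C\Big(\int_{B_K}a_\rho|v|\Big)^2 .
\]
\end{lemma}

\begin{proof}
For $0<r<1$ we have
\[
\inf_{c\in\R}\int_{B_r}|y|^{-\alpha_+}(v-c)^2
\le Cr^{2-\alpha_+}\int_{B_r}|\nabla v|^2 .
\]
If $N\ge2$, this follows by scaling from the H\"older and Sobolev--Poincar\'e
inequalities, since $|y|^{-\alpha_+}\in L^q(B_1)$ for some $q>N/2$. If $N=1$,
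take $c=v(0)$ and use $|v(y)-v(0)|^2\le|y|\int_{B_r}|v'|^2$.
By \eqref{arho}, we deduce
\begin{align*}
\int_{B_r}a_\rho v^2
&=\inf_{c\in\R}\int_{B_r}a_\rho(v-c)^2
+\frac{(\int_{B_r}a_\rho v)^2}{\int_{B_r}a_\rho}\\
&\le Cr^{2-\alpha_+}\int_{B_r}|\nabla v|^2
+C_r\Big(\int_{B_r}a_\rho|v|\Big)^2 .
\end{align*}
Fix $r$ with $Cr^{2-\alpha_+}\le\kappa$. On $B_K\setminus\overline{B_r}$ the
weight $a_\rho$ is bounded above and below, uniformly in $\rho$. There the
inequality is Ehrling's lemma for $H^1\Subset L^2\subset L^1$.
\end{proof}

\section{Initial data with positive asymptotic mass}

We prove Proposition \ref{prop:mass} (ii). Let $u$ be the linear solution with
data $(u_0,0)$, where $u_0=\varphi(\cdot/R)$. Define $t_R$ by $\rho(t_R)=R$,
and put
\[
S=R^{2-\alpha},\qquad W_R=W(t_R,\cdot),\qquad \mu=\int\frac a{W_R}\,dx .
\]
All constants below are independent of $R$, and $o(\cdot)$ refers to
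$R\to\infty$. By \eqref{time}, $R=o(t_R)$ and $s(R)=o(S)$. Choose $r_1>0$ with
$\varphi\ge\varphi(0)/2$ on $B_{r_1}$. The part of $\mu$ coming from
$|x|\ge r_1R$ is at most $CR^{N-\alpha}\le C\int_{B_{r_1R}}a$. Hence
\begin{equation}\label{mu}
R^{N-\alpha}\le C\mu,\qquad \mu\le C\int au_0=CM[u](0),\qquad
\int W_Rau_0^2\le C\mu .
\end{equation}

Multiply the equation by $W_Ru_t$ and use $S|\nabla W_R|^2\le CaW_R^2$. With
$e=\frac12(u_t^2+|\nabla u|^2)$, this gives
\[
\frac d{dt}\int W_Re+\frac12\int W_Rab\,u_t^2\le\frac C{Sb}\int W_Re .
\]
Since $\int_0^{t_R}dt/b\le S$, Gronwall's inequality yields
\begin{equation}\label{enR}
\sup_{[0,t_R]}\int W_Re+\int_0^{t_R}\!\!\int W_Rab\,u_t^2\,dx\,dt\le CR^{N-2}.
\end{equation}
By the Schwarz inequality in $t$,
$\int W_Ra\,(u(t_R)-u_0)^2\le CSR^{N-2}=CR^{N-\alpha}$. Together with
\eqref{mu}, this gives $U(t_R)\le C\mu$, and therefore
\[
Z(t_R)+\|au(t_R)\|_1\le C\mu .
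\]
For large $R$ we may apply Proposition \ref{prop:ap} with $\lambda=0$ and
$t_0=t_R$. By \eqref{Mder},
\[
|\M(u_0,0)-M[u](t_R)|\le Ct_R^{-\delta}\mu=o(\mu).
\]

It remains to estimate $M[u](t_R)-M[u](0)=\int_0^{t_R}(1/b)'\int u_t\,dx\,dt$.
The function $u-u_0$ has zero data and source $\Delta u_0$. The energy
inequality gives $\|u_t\|_2\le t\|\Delta u_0\|_2$. By finite propagation speed,
$\|u_t\|_1\le CtR^{N-2}$ for $t\le R$. For $R\le t\le t_R$, \eqref{enR} gives
$\|u_t\|_1\le CR^{N-1}$. As $b$ is monotone and $1/b(t)\le Cs(t)/t$, we obtain
\[
|M[u](t_R)-M[u](0)|
\le CR^{N-2}s(R)+CR^{N-1}\Big(\frac{s(R)}R+\frac S{t_R}\Big)=o(R^{N-\alpha}).
\]
Thus $\M(u_0,0)=M[u](0)+o(\mu)$, which is positive for large $R$ by
\eqref{mu}.\qed

\end{document}
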